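\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\hN}{\hat{N}}
\newcommand{\hS}{\hat{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
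\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{Classification of super-modular categories up to rank 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify super-modular categories of rank at most $12$ up to fusion rules. No bound on fusion coefficients or dimensions is assumed, and no computer search is used. A prime non-split category in this range is $PSU(2)_{4k+2}$ or its reverse, $PSO(5)_5$, or a twist of a metaplectic category or of $U(1)_8$, unless it has one of three fusion rules that come from centers of near-group categories. For those three we also determine the modular data. As a consequence we describe the spin modular categories of rank at most $20$.
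\end{abstract}
\maketitle

\section{Introduction}

A topological phase made of electrons has a local fermion among its excitations, and this fermion braids trivially with every anyon. The anyons therefore form a super-modular category, that is, a unitary premodular category whose M\"uger center is $\sVec$ \cite{16fold}. There are finitely many such categories of each rank \cite{JMNR}, and one would like to list them.

Bruillard, Galindo, Ng, Plavnik, Rowell and Wang \cite{BGNPRW} did this through rank $6$, and deduced a classification of spin modular categories through rank $11$. Rank $8$ was treated in \cite{BPRZ} under bounds on the fusion coefficients and dimensions. In higher rank there are computer-generated lists of candidate modular data: the tables of \cite{LKW1}, the list of \cite{CKSY} through rank $10$, and the numerical atlas \cite{Atlas} through rank $26$. These lists come without a proof of completeness. Two unexpected families of rank $10$ appeared in \cite{CKSY} and were realized in \cite{RSZ} from near-group categories.

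In this paper we classify super-modular categories through rank $12$ (Theorem \ref{main}). The classification is complete up to fusion rules, and every fusion rule on our list is realized. For non-split categories it is a classification up to braided equivalence, except for two fusion rules of rank $10$ and one of rank $12$. In these three cases we determine the modular data, but we do not prove that the known examples are the only categories with those data. We then describe spin modular categories through rank $20$.

We use the strategy of \cite{NRWW}, which recovers modular data from congruence representations and was carried over to the fermionic setting in \cite{BRWZ,CKSY}. Here we work one prime at a time and use that the diagonal torus at each prime acts by signed permutations. This leaves a few Diophantine equations, which can be solved by hand.

\section{Super-modular Categories and Congruence Representations}

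Let $\B$ be a super-modular category with fermion $f$. It is \textbf{split} if $\B\cong\sVec\boxtimes\mcM$ with $\mcM$ modular. The simple objects of $\B$ come in pairs $\{X,fX\}$, which we call \textbf{classes}. Let $\Pi$ be the set of classes and $r=|\Pi|$, so that the rank is $2r$. We choose representatives $X_x$, closed under duality and with $X_0=\one$, and write $d_x$, $\theta_x$ for their dimensions and twists. Replacing $X_x$ by $fX_x$ changes the sign of $\theta_x$. The \textbf{naive fusion ring} has basis $[x]$, $x\in\Pi$, and structure constants $\hN_{xy}^z=N_{xy}^z+N_{xy}^{fz}$.

Let $\hS$ be the $S$-matrix restricted to the representatives, and put
$$\Delta=\sum_{x\in\Pi}d_x^2,\qquad s=\hS/\sqrt{\Delta},\qquad v_x=s_{0x}=d_x/\sqrt\Delta .$$
By \cite[Proposition 2.7]{BGNPRW}, $s$ is symmetric and unitary, and $s^2=C$ is charge conjugation. Moreover the maps $[x]\mapsto s_{xy}/v_y$ are the characters of the naive fusion ring, and the Verlinde formula holds. Hence $s_{xy}/v_y$ is an algebraic integer of absolute value at most $d_x$, and $v_y^{-1}$ is an algebraic integer. We write $\zeta_n=e^{2\pi i/n}$ and $\omega=\zeta_3$.

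\begin{definition}
The \textbf{product} $\B_1\boxtimes_f\B_2$ is the de-equivariantization of $\B_1\boxtimes\B_2$ by the boson $f\boxtimes f$. It has $r_1r_2$ classes. We call $\B$ \textbf{prime} if $r>1$ and $\B$ is not a product with $r_1,r_2>1$. We call $\B$ \textbf{simple} if $r>1$, $d_x>1$ for all $x\neq0$, and the naive fusion ring has no based subring other than $\Z$ and itself.
\end{definition}

If a fusion subcategory $\mcD\subset\B$ has M\"uger center $\langle f\rangle$, then $\B$ is the product of $\mcD$ and its centralizer \cite[Section 4]{DNO}. In particular, a prime category with a nontrivial modular subcategory is split.

\subsection{Properties}

By \cite{JFR}, $\B$ lies in a pseudo-unitary modular category $\mcC$ with $\dim\mcC=2\dim\B$. Let $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The normalized $S$-matrix of $\mcC$ and a multiple of its $T$-matrix define a representation of $\SL_2(\Z)$ with congruence kernel \cite{NS,DLN}. The span $V$ of the orthonormal vectors $e_x=(X_x+fX_x)/\sqrt2$ is stable under $\fs$ and $\ft^2$. They act on it by $s$ and by $t=t_0\diag(\theta_x^2)$, where $t_0$ is a root of unity. So, as in \cite{BRWZ}, $V$ is a unitary representation, with finite image, of the closure
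$$G=P\times\prod_{p\text{ odd}}\SL_2(\Z_p)$$
of $\langle\fs,\ft^2\rangle$ in $\SL_2(\hat\Z)$. Here $\Z_p$ is the ring of $p$-adic integers, and $P\subset\SL_2(\Z_2)$ is the pro-$2$ group of matrices congruent to $1$ or $\fs$ modulo $2$.

We write $t^{(p)}$ for the $p$-part of $t$. The \textbf{spectrum} of a subrepresentation is the set of eigenvalues of $t$ on it. For $a\in\hat\Z^\times$, let $\sigma_a$ be a field automorphism that raises roots of unity to the power $a$, and let $g_a$ be the action of $\diag(a,a^{-1})$ on $V$. The $g_a$ form an abelian group $\Lambda$.

\begin{prop}\label{basic}
\begin{enumerate}
\item[(a)] Each $g_a$ is a signed permutation matrix. We have $\sigma_a(s)=g_as=sg_a^{-1}$, $g_atg_a^{-1}=\sigma_a^2(t)$ and $g_{-1}=C$.
\item[(b)] A Galois conjugate of a subrepresentation of $V$ is a subrepresentation with the same spectrum.
\item[(c)] For odd $p$, the group $\SL_2(\Z_p)$ acts by matrices over $\bigcup_k\Q(\zeta_{p^k})$.
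\item[(d)] The subrepresentation $V_0$ generated by $e_0$ has the same spectrum as $V$. No proper nonzero subrepresentation is spanned by basis vectors. In particular $V$ is not a sum of two nonzero subrepresentations with disjoint spectra.
\item[(e)] Let $U$ be an $s$-stable subspace defined over $\Q$ on which $\Lambda$ acts by a character with values $\pm1$. Then $s|_U$ is $\sqrt m$ times a rational operator, where $m$ is square-free and $\Q(\sqrt m)$ is the field cut out by the character. If $m\neq\pm1$ then $\dim U$ is even.
\item[(f)] If $p$ is odd and $t^{(p)}$ is scalar, then $\Delta$ is prime to $p$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is the restriction to $V$ of the Galois symmetry of $\mcC$ \cite[Theorem II]{DLN}. It shows that $\sigma_a$ preserves the image of $G$. The eigenspaces of $t$ are rational, so (b) follows. If $a_p=1$, then $g_a$ commutes with $\SL_2(\Z_p)$. So $\sigma_a$ fixes $t^{(p)}$ and $st^{(p)}s^{-1}$, which generate the image of that group. This proves (c). Part (d) holds because $se_0=v$ has no zero coordinate. Part (e) follows from (a) and $|\det s|_U|=1$.

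In (f), $\SL_2(\Z_p)$ acts on $V$ by a character, hence by the same character on $\fs\ft V$. The sum of these two spaces contains $X+fX$ for every simple $X\in\mcC$ (see the proof of \cite[Lemma 4.2]{BGNPRW}). So $p$ does not divide the order of the $T$-matrix of $\mcC$. By the Cauchy theorem \cite[Theorem 3.9]{BNRW}, that order has the same prime divisors as $\dim\mcC$.
\end{proof}

The group $\Lambda$ permutes $\Pi$, and $\sigma_a(v_x)=\pm v_y$ for a class $y$ in the orbit of $x$. The orbit $O_0$ of $0$ has as many elements as the degree of the field generated by the $d_x$. We say that a subspace \textbf{meets} a vector if it is not orthogonal to it. An irreducible constituent that meets $e_0$ has $C=1$, so $s$ is real on it if it is defined over $\Q$. We shall often use that a signed permutation matrix which is a reflection must be the reflection along some $e_i$ or $e_i\pm e_j$.

\begin{lemma}\label{FS}
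Let $\nu_x\in\{0,\pm1\}$ be the second Frobenius--Schur indicator of $X_x$, and put $\xi=\sum_xv_x^2\theta_x^2$. Then $\sum_x\nu_xd_x=\Delta|\xi|^2$.
\end{lemma}
\begin{proof}
It suffices to show that $\nu_x=\sum_{a,b}\hN_{ab}^xv_av_b\theta_a^2\theta_b^{-2}$. For self-dual $X_x$ this is \cite[Lemma 2.8]{BGNPRW}. Otherwise neither $Y=\one$ nor $Y=f$ occurs in $X_x^{\ot2}$. The generalized Bantay formula \cite[Section 5]{NS} then gives $\sum_{a,b}N_{ab}^xS_{Ya}S_{\one b}\theta_a^2\theta_b^{-2}=0$, where the sum runs over the simple objects of $\mcC$. Adding these two equations cancels the objects outside $\B$.
\end{proof}

The next lemma describes the shape of $s$ that is familiar from quadratic categories \cite{GI}.

\begin{lemma}\label{quad}
Suppose that $O_0=\{0,1\}$ and that $e_0\pm e_1$ are eigenvectors of $\Lambda$. Put
$$\alpha=v_1+v_0,\quad \beta=v_1-v_0,\quad a=\tfrac12s(e_0+e_1),\quad b=\tfrac12s(e_0-e_1),$$
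so that $v=a+b$. Then:
\begin{enumerate}
\item[(a)] $\alpha^2,\beta^2\in\Q$. If $\beta\ne0$, then $\alpha/\beta\notin\Q$, $a_x\in\alpha\Q$ and $b_x\in\beta\Q$.
\item[(b)] $\alpha^2+2\sum_{x\neq0,1}a_x^2=1=\beta^2+2\sum_{x\ne0,1}b_x^2$.
\item[(c)] The numbers $n=4/(\alpha^2-\beta^2)$, $n\alpha^2$ and $n\beta^2$ are integers, and $\Delta$ has norm $n^2$. Each $n_x=|a_x^2-b_x^2|^{-1}$ is an integer dividing $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Galois group multiplies $a$ and $b$ by two different sign characters. We have $a_0=a_1=\alpha/2$, $b_1=-b_0=\beta/2$ and $|a|^2=|b|^2=\frac12$. This gives (a) and (b). Up to sign, $a_x-b_x$ is a conjugate of $v_x$. So $n_x$ is a rational algebraic integer, and $n=n_0=1/v_0v_1$. Finally $n/n_x$ is the absolute norm of $d_x$, and $n\alpha^2-2=n\beta^2+2$ is the trace of $d_1$.
\end{proof}

We call $a_x$ and $b_x$ the $\alpha$-part and the $\beta$-part of $v_x$. If one of them vanishes, then $n_x=v_x^{-2}$.

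\subsection{Representations of Small Dimension}

An irreducible representation of $G$ is a tensor product of irreducible representations of the factors. By the \textbf{entries} of a representation we mean the absolute values of the matrix coefficients of $\fs$ in an orthonormal eigenbasis of $\ft^2$. Tensoring with a character does not change them. At odd primes we quote the following list (see \cite{NW} and the tables in \cite{NRWW}).

\begin{prop}\label{odd}
The irreducible representations of $\SL_2(\Z_p)$, $p$ odd, of dimension between $2$ and $6$ are as follows.
\begin{enumerate}
\item[(a)] For $p\geq5$, the halves $W^\pm$, of dimension $(p\pm1)/2$, of the two Weil representations of $\SL_2(\F_p)$. Each half has basis vectors $w_j$, $1\le j\le\frac{p-1}2$, and $W^+$ has one more, $w_0$. The eigenvalue of $\ft^2$ on $w_j$ is $\zeta_p^{aj^2}$. The torus permutes the $\pm w_j$, $j\neq0$, transitively up to sign, and acts on $w_0$ by the Legendre symbol. For $j,k\ne0$ the entries are $\frac2{\sqrt p}|\sin\frac{2\pi bjk}p|$ in $W^-$ and $\frac2{\sqrt p}|\cos\frac{2\pi bjk}p|$ in $W^+$. The $(0,k)$ entry is $\sqrt{2/p}$ and the $(0,0)$ entry is $1/\sqrt p$. The units $a,b$ depend only on the Weil representation.
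\item[(b)] For $p=7$, also $\Sym^2W^-$ and two representations of dimension $6$ whose characters take the value $\sqrt2$.
\item[(c)] For $p=5$, also $F\ot F'$ and $\Sym^nF$ for $n=3,4,5$, where $F,F'$ are the two representations $W^-$.
\item[(d)] For $p=3$ and level $3$: the representations $W_2$, where $\ft^2$ has two eigenvalues with ratio $\omega$ and the diagonal entries are $1/\sqrt3$; and $\St$, with eigenvalues $1,\omega,\omega^2$ and diagonal entries $1/3$. The element $-1$ acts by $-1$ on $W_2$ and trivially on $\St$.
\item[(e)] For $p=3$ and level $9$: the products of a character with a $4$-dimensional constituent of a Weil representation of $\SL_2(\Z/9)$. Three eigenlines have eigenvalues of order $9$ and are permuted cyclically by the torus. The fourth eigenvector $w$ has diagonal entry $0$ and other entries $1/\sqrt3$. The remaining entries in each row are $\frac23|\sin\frac{2\pi j}9|$, $j=1,2,4$, or else $\frac23|\cos\frac{2\pi j}9|$, $j=1,2,4$.
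\item[(f)] For $p=3$ and level $9$: monomial representations on six lines, which are permuted like the elements of order $4$ of $\SL_2(\F_3)$ under conjugation. The eigenvalues of $\ft^2$ are the six primitive ninth roots of unity.
\end{enumerate}
\end{prop}

At the prime $2$ we argue directly. In $P$ let $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)=\fs A^{-1}\fs^{-1}$ and $h=\diag(5,1/5)$. We use the same letters for their images, so $A=t^{(2)}$ on $V$. Together with $-1$ they generate a subgroup $Q$ of index $2$ in $P$, and
\begin{equation}\label{rel}
hAh^{-1}=A^{25},\quad hBh^{-1}=B^{1/25},\quad \diag(c,c^{-1})=A^jB^kA^{-j/c}B^{-ck}\quad(c=1+4jk).
\end{equation}

\begin{lemma}\label{two}
Let $W$ be an irreducible representation of $P$ of dimension at most $4$ with $A^{16}=1$. Then $A$ has simple eigenvalues, and $W$ is of one of the following types.
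\begin{enumerate}
\item[(a)] A character. Here $A^8=h=1$.
\item[(b)] $H_2$, of dimension $2$. Here $A^8=1$, $h=-1$, $A$ has eigenvalues $\pm\mu$, and all entries are $1/\sqrt2$.
\item[(c)] $E$, of dimension $2$. Here $A^8=h^2=-1$. If $\fs$ is rescaled so that $\fs^2=1$, each eigenvector $w$ of $A$ satisfies $\fs w=\cos\varphi\,w+\sin\varphi\,hw$ with $\varphi\equiv\frac\pi8 \pmod{\frac\pi2}$.
\item[(d)] $H_4$, of dimension $4$. Here $A^8=-1$, $h^2=1$, $A$ has eigenvalues $\pm\mu,\pm i\mu$, and all entries are $1/2$.
\item[(e)] \textbf{Hollow}: $W=W'\op W''$, where the summands are $Q$-stable and exchanged by $\fs$, so the diagonal entries vanish. There are three possibilities.
\begin{itemize}
\item $A^8=1$ and $h=\pm1$. In dimension $2$, $h$ is the fourth power of the ratio of the eigenvalues of $A$.
\item $A^8=h^2=-1$ and $\dim W=4$.
\item Type $J$: $h^2=1$, and $A$ has eigenvalues $\pm\mu$ of order $16$ on $W'$, and two eighth roots of unity with ratio $\pm i$ on $W''$.
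\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{rel}, $h^2$ is central in the image of $Q$. So is $z=\diag(9,1/9)$, which is an odd power of $h^2$. Taking $(j,k)=(2,1)$ gives $A^2BA^{-2}=zB^9$, hence $[A^2,B^2]=z^2$. If $W|_Q$ is irreducible, then $z$ is a scalar inverted by $\fs$. Otherwise the constituents of $W|_Q$ are monomial of dimension at most $2$, so squares commute. In both cases $z^2=1$, and $h^2=z=\epsilon$ is a sign.

It follows that $A^4$ and $B^4$ are central in the image of $Q$, that $A^2,B^2,h$ commute, and that
\begin{equation}\label{hcomm}
h=ABA^{-1}B^{-1}A^4B^{-4}.
\end{equation}
On an irreducible constituent $W'$ of $W|_Q$, let $A^8=\epsilon_A$ and $B^8=\epsilon_B$. Conjugation by $A$ multiplies $(A^2,B^2,h)$ by $(1,\epsilon\epsilon_A,\epsilon_A)$, and conjugation by $B$ multiplies it by $(\epsilon\epsilon_B,1,\epsilon_B)$. If these two sign vectors generate a nontrivial group, then $\dim W'$ is the order of that group, by Clifford theory. Conjugation by $\fs$ exchanges $\epsilon_A$ and $\epsilon_B$ and inverts $h$. We go through the values of $(\epsilon,\epsilon_A,\epsilon_B)$.

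For $(1,1,1)$, either $W'$ is a character, or $A$ and $B$ anticommute and $\dim W'=2$. If $W=W'$, then \eqref{hcomm} gives (a) and (b).

For $(1,\pm1,\mp1)$ we have $\dim W'=2$ and $W\neq W'$. Equation \eqref{hcomm} gives the ratio $\pm i$, so $W$ has type $J$.

For $(1,-1,-1)$, the operators $A$ and $B$ are weighted shifts in the two directions of $(\Z/2)^2$. Their squares are not scalar, so each eigenvector of $A$ or $B$ is supported on one orbit of that operator. This gives (d).

For $(-1,-1,-1)$ we have $\dim W'=2$, and $A,B$ anticommute with $h$. If $W=W'$, write $A=\mu\diag(1,-1)$ and $\fs=\left(\begin{smallmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{smallmatrix}\right)$. By \eqref{hcomm}, $h$ is the rotation by $\pi-4\varphi$, which gives (c).

In the remaining cases $\dim W'=4$, and either $\epsilon_A\neq\epsilon_B$ or $h=\pm i$. Then $W'$ is not $\fs$-stable, so $\dim W=8$.

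Finally let $W=W'\op W''$ with $\epsilon_A=\epsilon_B$, and suppose that $A$ has a common eigenvalue on the two summands. Then $A$, $B$ and $AB$ have the same traces and determinants on both. So $W'\cong W''$, which contradicts the irreducibility of $W$.
\end{proof}

Every character of $P$ has $A^8=1$ by \eqref{rel}. So on a sum of characters of $G$, the group $\Lambda$ acts through $\{1,C\}$.

\section{Super-Modular Categories of Rank$\leq12$}

We begin with the examples. Quantum groups give the non-split categories $PSU(2)_{4k+2}$ of rank $2k+2$, and the category $PSO(5)_5$ of rank $12$, formed by the non-spinor objects of $SO(5)_5$ \cite{16fold}.

Let $\B$ contain a boson $b$ of order $2$, and let $\psi$ be the fermion of $SO(N)_1$. Condensing the boson $bf\boxtimes\psi$ in $\B\boxtimes SO(N)_1$ gives a super-modular category $\B^{(N)}$, which we call a \textbf{twist} of $\B$. For a modular category $\mcM$ with a boson we write $\mcM^{(N)}=(\sVec\boxtimes\mcM)^{(N)}$. We use two kinds of $\mcM$.
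\begin{itemize}
\item Let $\mcM_n$ be a metaplectic category, that is, one with the fusion rules of $SO(n)_2$, where $n\geq3$ is odd \cite{ACRW}. Then $\mcM_n^{(N)}$ has rank $n+5$ for odd $N$ and rank $n+7$ for even $N$. If $4\mid N$ it is split, because $SO(N)_1$ then has an invertible spinor of order $2$.
\item Let $U(1)_8$ be the pointed category on $\Z/8$ with twists $\zeta_{16}^{j^2}$. For odd $N$, the category $U(1)_8^{(N)}$ has rank $12$. These are the categories of Moore--Read type.
\end{itemize}
For $4\nmid N$ in the first family, and for odd $N$ in the second, any simple object that does not centralize $b$ generates a subcategory containing $f$. So these categories are non-split.

Finally, let $\mcN$ be one of the unitary near-group categories of type $\Gamma+|\Gamma|$ in \cite[Table 2]{EG}, with $\Gamma=\Z/6$, $\Z/2\times\Z/4$ or $\Z/2\times\Z/6$. Take the centralizer of all invertible objects in the Drinfeld center of $\mcN$, and de-equivariantize by its transparent bosons. We denote the result by $\B(\mcN)$. For the first two groups these are the super-modular categories of rank $10$ found in \cite{RSZ}. For the third the rank is $12$, by Lemma \ref{exist}.

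\begin{theorem}\label{main}
Let $\B$ be a super-modular category of rank at most $12$. Then $\B$ is split, or it is the product of a category of rank $4$ and one of rank $4$ or $6$, or one of the following holds.
\begin{enumerate}
\item[(a)] $\B$ is braided equivalent to $PSU(2)_{4k+2}$ or its reverse, with $1\leq k\leq5$.
\item[(b)] $\B$ is braided equivalent to $PSO(5)_5$.
\item[(c)] $\B$ is braided equivalent to $\mcM_n^{(N)}$, where $N$ is odd and $n\in\{3,5,7\}$, or $N\equiv2\pmod4$ and $n\in\{3,5\}$.
\item[(d)] $\B$ is braided equivalent to $U(1)_8^{(N)}$ with $N$ odd.
\item[(e)] $\B$ has the same fusion rules as some $\B(\mcN)$ with $\Gamma=\Z/6$, $\Z/2\times\Z/4$ or $\Z/2\times\Z/6$, and its modular data are Galois conjugate to those of $\B(\mcN)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\B$ is prime and non-split. By Proposition \ref{reduce} below, either (c) or (d) holds, or $\B$ is simple. For simple $\B$, Proposition \ref{list} gives the possible dimensions. Lemmas \ref{so3}, \ref{so5}, \ref{g2} and \ref{near} then give (a), (b) or (e).
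\end{proof}

\begin{remark}
The split categories in this range come from modular categories of rank at most $6$, whose modular data are known \cite{RSW,NRWW}. So Theorem \ref{main} determines all fusion rules of super-modular categories of rank at most $12$.
\end{remark}

\subsection{Invertible Objects}

The first lemma uses Egyptian fractions, as in \cite{BR}.

\begin{lemma}\label{integral}
Suppose that all $d_x$ are integers. If $r\leq6$, or if $r\le7$ and $\Delta$ is odd, then $\B$ is pointed.
\end{lemma}
\begin{proof}
Write $v_x^{-2}=qm_x^2$ with $q$ square-free and independent of $x$. Then $\sum m_x^{-2}=q$, so the terms with $m_x>1$ have an integral sum. If there are no such terms, $\B$ is pointed. If $\Delta$ is odd, their sum is at most $7/9$, so there are none.

For $r\le6$ the values $m_x>1$ can only be $(2,2,2,2)$ or $(2,2,2,3,3,6)$. In the first case there are four invertible classes, so every column of $s$ gives $4v_x^2\leq1$. A further class would have $v_x^2\geq1/3$, so there is none. In the second case the dimensions are $1,2,2,3,3,3$ and $\Delta=36$. If $d_x=2$ and $d_y=3$, then $\hS_{xy}$ is divisible by $6$ and all its conjugates have absolute value less than $6$. Hence $\hS_{xy}=0$. Orthogonality of columns $0$ and $x$ now reads $1+2\lambda+2\lambda'=0$ with algebraic integers $\lambda,\lambda'$, which is impossible.
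\end{proof}

\begin{lemma}\label{twist}
Let $\B_1,\B_2$ be super-modular categories, each with a boson $b$ of order $2$. Suppose that the centralizers of $b$ are braided equivalent by a functor preserving $b$ and $f$. Then $\B_2\cong\B_1^{(N)}$ for some $N$.
\end{lemma}
\begin{proof}
The common centralizer $\B_0$ has M\"uger center $\mcE=\langle f,b\rangle$. Minimal modular extensions $\mcC_i$ of $\B_i$ are also minimal modular extensions of $\B_0$. By \cite[Theorem 5.4]{LKW2}, whose proof does not need a unitary structure, $\mcC_2$ is obtained from $\mcC_1\boxtimes\mcM$ by condensing the diagonal copy of $\mcE$, for some minimal modular extension $\mcM$ of $\mcE$.

The centralizer of $f$ in $\mcM$ is super-modular of dimension $8$. If it is not pointed, it contains an Ising category with fermion $bf$. Suppose it is pointed. An object with square $f$ would have monodromy $-1$ with $f$. An object with square $b$ would centralize $b$, and so lie in $\mcE$. Thus neither $f$ nor $b$ is a square, and $\langle f\rangle$ has a complement containing $bf$.

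In both cases $\mcM\cong SO(N')_1\boxtimes SO(N)_1$, with fermions $f$ and $bf$. The first factor has no effect on the centralizer of $f$, so $\B_2\cong\B_1^{(N)}$.
\end{proof}

\begin{prop}\label{reduce}
Let $\B$ be prime with $r\leq6$. If $d_x>1$ for all $x\neq0$, then $\B$ is simple. Otherwise $\B$ is split or is as in Theorem \ref{main}(c) or (d).
\end{prop}
\begin{proof}
Suppose first that $d_x>1$ for $x\ne0$. Let $\mcD$ be a proper fusion subcategory strictly containing $\langle f\rangle$. Since $\B$ is prime, the M\"uger center of $\mcD$ is $\sVec\boxtimes\Rep(\Gamma)$ for a nontrivial group $\Gamma$. This group is perfect, so it has at least five conjugacy classes. Hence $r=6$, and $\mcD=\sVec\boxtimes\Rep(\Gamma)$ is its own centralizer. Then $\Delta=|\Gamma|^2$, and the sixth class has $v_x^{-2}=|\Gamma|/(|\Gamma|-1)$, which is not an integer. So $\B$ is simple.

Now suppose that there is an invertible class of prime order $p$, and that $\B$ is not split. Then $\B$ is not pointed \cite[Corollary A.19]{DGNO}, so it is not integral. As $f$ is not a square, the class has a representative $b$ of order $p$. The category $\langle b\rangle$ is not modular, so we may take $b$ to be a boson. Monodromy with $b$ grades $\B$ by $\Z/p$.

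The matrix $s$ conjugates multiplication by $[b]$ into the diagonal matrix of monodromies. So if $b$ has $k$ free orbits on $\Pi$, each nonzero degree contains exactly $k$ classes, and $r\geq p+(p-1)k$. For odd $p$ this forces $p=3$ and $k=1$. The class $z$ of degree $1$ then satisfies $[z]^2=d_z[z^*]$, and $[x][z]=d_x[z]$ for $x$ of degree $0$. This makes $\B$ integral, so $p=2$. Also $k\leq 2$, because three even classes cannot all lie in free orbits.

Let $\B_0$ be the even part, and let $\bar\B$ be its de-equivariantization by $b$, which is super-modular. If $b$ fixes an even class, then it fixes both objects of the class, by their twists.

\emph{Case 1: $k=1$, or $k=2$ and $b$ exchanges the odd classes.} The odd classes have equal dimensions, so the even dimensions are integers. All even classes except $0$ and $b$ are fixed, and each splits into two classes of $\bar\B$. Thus $\bar\B$ has $n\leq7$ classes and odd $\Delta$. By Lemma \ref{integral}, $\bar\B=\sVec\boxtimes\mcP$ with $\mcP$ pointed of order $n\in\{1,3,5,7\}$, and $\Z/2$ acts on $\mcP$ by inversion. So $\B_0=\sVec\boxtimes\mcP^{\Z/2}$.

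If $n=1$ then $\dim\B=8$, and $\B$ is split as in the proof of Lemma \ref{twist}. Otherwise the action is unique because $n$ is odd, and $\mcP^{\Z/2}$ is the centralizer of the boson in some $\mcM_n$ \cite{ACRW}. Lemma \ref{twist} gives (c).

\emph{Case 2: $k=2$ and $b$ fixes both odd classes.} The even classes are $0,b,x,bx$, and $\bar\B$ has rank $4$. By \cite[Theorem 3.1]{BGNPRW} and \cite{RSW}, $d_x\in\{1,\frac{1+\sqrt5}2,1+\sqrt2\}$. Put $X=X_x$.

If $d_x=1$, we may take $\theta_X=i$. Then $X^{\ot2}$ has twist $1$, and it is not $\one$ because $\B$ contains no semion subcategory. So $X^{\ot2}=b$, and $\B_0$ is the even part of $\sVec\boxtimes U(1)_8$. Lemma \ref{twist} gives (d), with $N$ odd because $\B$ is not pointed.

If $d_x=\frac{1+\sqrt5}2$, then $X\ot X^*=\one\op Y$, and $Y$ generates a Fibonacci subcategory. This subcategory is modular, a contradiction.

If $d_x=1+\sqrt2$, then $X\ot X^*=\one\op Y\op gY$ with $g\in\{f,bf\}$. The twists of $Y$ and $gY$ differ, so $Y$ is self-dual and generates a super-modular subcategory $\mcD$ of rank $4$ with fermion $g$. Since $\B$ is prime, $g=bf$. So $\B_0=\sVec\boxtimes\mcD$ is the even part of $\sVec\boxtimes\mcC$, where $\mcC$ is a minimal modular extension of $\mcD$. Every twist of this category is split, because $bf$ lies in $\mcC$. This contradicts Lemma \ref{twist}.
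\end{proof}

\subsection{Dimensions of Simple Super-modular Categories}

In this subsection $\B$ is simple and $r\leq6$. So $v_x>v_0>0$ for $x\neq0$, and $|O_0|>1$ by Lemma \ref{integral}.

We use two ways of finding subrings. First, let $I$ be a set of classes containing $0$. Suppose that the functions $y\mapsto s_{xy}/v_y$, $x\in I$, are constant on the blocks of a partition of $\Pi$ into $|I|$ blocks. They are linearly independent, so they span the algebra of all such functions, and $I$ spans a subring. Second, if $d_x=\frac{1+\sqrt5}2$, then counting dimensions gives $[x]^2=1+[x]$, so $r=2$.

\begin{prop}\label{list}
Up to order, $v$ is one of the following.
\begin{enumerate}
\item[(i)] The vector of $\sVec\boxtimes PSU(2)_k$ for $k=3,5,7,9,11$, or of $PSU(2)_k$ for $k=6,10,14,18,22$.
\item[(ii)] $\frac1{\sqrt7}(2\cos\frac\pi7,2\cos\frac{2\pi}7,2\cos\frac{3\pi}7,1,1)$.
\item[(iii)] $\frac13(2\cos\frac\pi9,2\cos\frac{2\pi}9,2\cos\frac{4\pi}9,1,1,1)$. Here some self-dual class $z$ with $v_z=\frac13$ has $\hN_{zz}^z=1$.
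\item[(iv)] $(\frac14\pm\frac12\sin\frac\pi8,\ \frac12\cos\frac\pi8\pm\frac14,\ \frac1{\sqrt8},\frac1{\sqrt8})$. Here the $\theta_x^2$ are $1,1,-1,-1,i,-i$.
\item[(v)] $(\frac1{2\sqrt3}\mp\frac1{2\sqrt7},\ \frac1{\sqrt3},\frac1{\sqrt7},\frac1{\sqrt7},\frac1{\sqrt7})$.
\item[(vi)] $(\frac1{2\sqrt3}\mp\frac1{2\sqrt5},\ \frac1{\sqrt3},\frac1{\sqrt5},\frac1{\sqrt5})$.
\item[(vii)] $(\frac1{2\sqrt2}\mp\frac1{2\sqrt3},\ \frac1{\sqrt3},\frac1{\sqrt8},\frac1{\sqrt8})$.
\item[(viii)] $(\frac1{2\sqrt3}\mp\frac14,\ \frac1{\sqrt3},\frac12,\frac14,\frac14)$.
\end{enumerate}
\end{prop}

The proof consists of the next four lemmas.

\begin{lemma}\label{large}
If $\SL_2(\Z_p)$ acts nontrivially for some $p\geq5$, then (i), (ii), (v) or (vi) holds.
\end{lemma}
\begin{proof}
Let $Z$ be the set of classes on which $t^{(p)}=1$. By Propositions \ref{basic}(d) and \ref{odd}, the restriction of $V$ to $\SL_2(\Z_p)$ is as in one of the six cases below.

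\emph{Case 1: a multiple of $W^-$.} Write $V=W^-\ot U$ and $e_0=w_j\ot u$. Up to sign the $w_k\ot u$ are basis vectors, and their rows in $s$ are proportional to row $0$ on each eigenspace of $t^{(p)}$. So they span a subring, and $\dim U=1$. This gives (i) with $k=p-2$.

\emph{Case 2: $W^+\op U$ with $U$ trivial, possibly zero.} Put $Y=\Pi\setminus Z$. A non-square in $\Z_p^\times$ acts on the span of $Z$ as the reflection along $w_0$. If $w_0$ is a basis vector, then $U=0$ and some $v_x^{-2}=p/2$, which is not an integer. So $w_0=(e_i\pm e_j)/\sqrt2$. Since $v$ does not vanish on $Y$, we have $0\in Y\cup\{i,j\}$.

If $0\in Y$, then $v\in W^+$ and $\Pi=Y\cup\{i,j\}$. For $p=7$ this is (ii). For $p=5$ there is a class of dimension $\frac{1+\sqrt5}2$, which is excluded.

So let $\{i,j\}=\{0,1\}$. As $\Lambda$ preserves the line of $w_0$, Lemma \ref{quad} applies. One of $\alpha,\beta$ equals $1/\sqrt p$; call the other $\delta$. We have $n_y=p$ for $y\in Y$, and $v_x\in\delta\Q$ for $x\in Z'=Z\setminus\{0,1\}$. Thus
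$$\delta^2=1-\sum_{x\in Z'}\frac2{n_x}=\frac1p\pm\frac4n .$$
\begin{itemize}
\item If $Z'=\emptyset$, then $p=5$ and again $d_y=\frac{1+\sqrt5}2$.
\item If $Z'=\{x\}$, then $n_x-2=n_x\delta^2=l^2$ for an integer $l\geq1$. Since $n_x\mid n$, the number $(p-1)l^2-2$ divides $4p$. As $p\in\{5,7\}$, this gives $l=1$, and we obtain (v) or (vi). Moreover $-1\in\Z_3^\times$ acts by $-1$ on $U$, so $U$ has type $W_2$.
\item If $Z'=\{x,x'\}$, then $p=5$. If $n_x=n_{x'}$, then in the same way $n_x=l^2+4$ with $l\geq1$ and $4l^2-4\mid20$, which is impossible. Otherwise $\Lambda$ fixes $x$ and $x'$, and Proposition \ref{basic}(e) applied to $U$ shows that $\delta\in\Q$. So $n_x,n_{x'}$ are distinct squares and $n\geq20$. Then $\delta^2\le\frac25$, which leaves $\{n_x,n_{x'}\}=\{4,9\}$ or $\{4,16\}$. These give $\delta^2=\frac5{18}$ and $\frac38$, which are not squares.
\end{itemize}

\emph{Case 3: $p=7$ and $V$ is as in Proposition \ref{odd}(b).} By Proposition \ref{basic}(c) it is $\Sym^2W^-$. Each row then has an entry equal to $\sqrt2$ times a product of two entries of $W^-$. The latter are units at $2$, so some $v_x^{-1}$ is not integral.

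In the remaining cases $p=5$. The primes $2$ and $3$ are inert in every $\Q(\zeta_{5^k})$, so Proposition \ref{basic}(c) has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\eta,\eta'$ be integer vectors spanning eigenlines of $t^{(5)}$ in a constituent, and let $c\neq0$ be the corresponding entry. Then $|\eta|^2|\eta'|^2c^2$ has even valuation at $2$ and at $3$.
\end{itemize}

\emph{Case 4: $\Sym^nF$ occurs, with $n\in\{3,4,5\}$.} It is defined over $\Q$, being the only constituent of its dimension. In the monomial basis, the square of its $(j,k)$ entry is $\binom nj\binom nk$ times a square in $\Q(\sqrt5)$ times a unit at $2$ and $3$. For $(n,j,k)=(3,0,1)$ or $(4,0,2)$, the two eigenspaces of $t^{(5)}$ in $V$ have dimension at most $2$. So $|\eta|^2$ and $|\eta'|^2$ are sums of two squares, and $(*)$ fails at $3$. For $(5,1,2)$ we can take $|\eta|=|\eta'|=1$. The entry is a nonzero multiple of $3c_2^2-2c_1^2\neq0$, where $c_1,c_2$ are the entries of $F$. So $(*)$ fails at $2$.

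\emph{Case 5: $F\ot F'$, or $F\op V'$ with $V'=F\ot F'$, $W^+$ or $W^+\op1$.} The diagonal entries of $F\ot F'$ are $1/\sqrt5$, and each row has a smaller entry. So $V\neq F\ot F'$.

On $F\op V'$, the element $-1\in\Z_5^\times$ acts as a reflection on each of the two eigenspaces of $t^{(5)}$ that meet $F$. It is not diagonal there, by Proposition \ref{basic}(d). So the eigenvectors of $F$ and $V'$ in these spaces have the form $e_i\pm e_j$. Now $(*)$ at $2$ excludes $V'=F\ot F'$. It also shows that $w_0\in W^+$ is a basis vector and not of the form $(e_i\pm e_j)/\sqrt2$. Hence $V'=W^+$.

The class of $w_0$ is fixed by $\Lambda$, so it is not $0$. Thus $v$ consists of $1/\sqrt5$ and the numbers $|\cos\vartheta\pm\sin\vartheta|/\sqrt5$ for $\vartheta=\frac{2\pi}5,\frac{4\pi}5$. This is (i) with $k=18$.

\emph{Case 6: a sum of two representations $W^+$.} Suppose they are not isomorphic. Then both are rational, and $Z=\{0,1\}$ since $v$ has full support. The slopes of their vectors $w_0$ in the span of $Z$ have the form $s_{1y}/v_y$. So they are integers with product $-1$. Then $v_0,v_1$ are $\frac12|\frac1{\sqrt5}\pm\frac1{\sqrt5}|$, and one of them vanishes.

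So $V=W^+\ot U$ with $\dim U=2$. If $\ft^2$ is not scalar on $U$, the basis consists of product vectors and $(*)$ fails at $2$. Hence $U$ is a sum of characters, and a self-dual class in $Z$ is fixed by $\Lambda$. So $e_0=w_j\ot u$ with $j\neq0$, and $O_0$ consists of the two classes $w_k\ot u$, $k\ne0$. Let $e_x=w_j\ot u'$ be the other basis vector in the eigenspace of $e_0$. The ratio $s_{xy}/v_y$ is constant on $O_0$, so $d_x$ is rational. But $s_{xx}/v_x=-1/d_x$ is an algebraic integer, so $d_x=1$, a contradiction.
\end{proof}

From now on $\SL_2(\Z_p)$ acts trivially for all $p\geq5$.

\begin{lemma}
If $\SL_2(\Z_3)$ does not act through $\SL_2(\F_3)$, then (i) or (iii) holds.
\end{lemma}
\begin{proof}
In the case of Proposition \ref{odd}(f), $\ft$ has two orbits of three lines. The element $\fs$ fixes one line in each orbit and moves the other lines to the other orbit. So each row has three entries $1/3$, including the diagonal one. This contradicts $v_x>v_0$.

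Thus $V=W\op U$, with $W$ as in Proposition \ref{odd}(e) and $\dim U\leq2$. Let $Y$ be the set of the three classes on which $t^{(3)}$ has order $9$, and let $Z=\Pi\setminus Y$. The span of $Z$ is $\mathbb{C}w\op U$, and $1+3\Z_3$ acts trivially on it.

Suppose $0\in Z$. The group $\Lambda$ acts on $\mathbb{C}w\op U$ through a $2$-group, so $O_0=\{0,1\}$. It preserves the line of $w$, which meets $e_0$. So $e_0\pm e_1$ are eigenvectors of $\Lambda$ with different characters. Neither is proportional to $w$, since $\langle sw,w\rangle=0$ and $v_0\neq v_1$. Hence $|Z|=3$, $w$ has full support in $Z$, and both characters occur in $U$. But then $t$ is scalar on $Z$, so $U$ is a sum of characters of $G$ with $C=1$. Thus $\Lambda$ acts trivially on $U$, a contradiction.

So $O_0=Y$, and the $d_x$ generate $K=\Q(\cos\frac{2\pi}9)$. For $z\in Z$ the number $v_z^{-2}\in K$ is fixed by $1+3\Z_3$, so it is an integer, and $\sum_Zv_z^2=\frac13$. In the sine case $v_0\in\sqrt3K$. Then $v_z^{-2}=3l_z^2$ with integers $l_z$ satisfying $\sum l_z^{-2}=1$. As $|Z|\leq3$ this forces $|Z|=1$, which is (i) with $k=7$. In the cosine case $3v_0$ is a unit of $K$, so each $v_z^{-1}$ is an integer dividing $3$. This gives the vector (iii).

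In that case $t$ is scalar on $Z$, and $\Lambda$ acts on $Z$ through $C$. Choose a self-dual $z\in Z$. The numbers $3s_{uz}$, $u\in Z$, are integers with sum $0$ and sum of squares $6$, so they are $\pm(2,-1,-1)$. Since $1/v_0$ has trace $9$, the Verlinde formula gives $\hN_{zz}^z=\frac13\pm\frac23$. So $\hN_{zz}^z=1$.
\end{proof}

From now on $\SL_2(\Z_3)$ acts through $\SL_2(\F_3)$.

\begin{lemma}
If $A^8\neq1$, then (i) or (iv) holds.
\end{lemma}
\begin{proof}
\emph{Case 1: $A^{16}\neq1$.} On each constituent the eigenvalues of $A$ are stable under $\mu\mapsto\mu^{25}$. So some constituent has dimension $4$ and eigenvalues $\pm\mu,\pm i\mu$ of order $32$, and it equals $V$ by Proposition \ref{basic}(d). Thus $A^4=B^{-4}$ is a scalar of order $8$. By \eqref{rel},
$$h^4=-1,\qquad BA^{-1}B^{-1}=\kappa A^{-1}h,\qquad BhB^{-1}=\kappa'h,$$
where the scalars $\kappa,\kappa'$ depend only on $A^4$. The pair $(A,h)$ is irreducible and is determined up to unitary equivalence by $A^4$. By Schur's lemma $B$ is then determined up to a scalar. The entries are the overlaps between eigenvectors of $A$ and of $B$, so they are determined as well.

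The category $PSU(2)_{14}$ has central charge $21/8$, so it falls under this case. The Galois conjugates of its representation realize all four values of $A^4$, and all their rows have the same entries up to order. Hence (i) holds with $k=14$.

In the other cases Lemma \ref{two} applies.

\emph{Case 2: $V=W\op U$ with $W$ of type $J$.} Write $e_0=w+u$. Then $w\neq0$ by Proposition \ref{basic}(d), and $u\neq0$ since $v_0\neq0$. The vector $sw$ is orthogonal to the summand of $W$ that contains $w$. So $su$ has a nonzero component for both eigenvalues of that summand. Hence $U$ is irreducible and not hollow, with that spectrum, which forces $U$ to be of type $E$. Now $h^2$ is a non-diagonal reflection of the $t_0$-eigenspace. So the second class $x$ in this eigenspace has $v_x=v_0$, a contradiction.

In the remaining cases $A^8=-1$ on $V$, by Proposition \ref{basic}(d).

\emph{Case 3: $H_4$ occurs.} It meets $e_0$, by Proposition \ref{basic}(d). It does not contain $e_0$, since $v_0<\frac12$. So $V=H_4\op E$, and $h^2$ is a non-diagonal reflection on the eigenspaces of $\pm t_0$. This gives (iv).

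\emph{Case 4: $h^2=-1$ on $V$.} Each constituent is hollow or has the form $E\ot U$, with $U$ a representation of $\SL_2(\F_3)$. Suppose that all constituents of $V_0$ are of the second kind, with the same $\varphi$ modulo $\pi$. Then $se_0=\cos\varphi\,u+\sin\varphi\,hu$, where $u$ lies in the eigenspace of $A$ containing $e_0$. Also $she_0=\sin\varphi\,u-\cos\varphi\,hu$. The ratio of these two rows takes two values, so their classes span a subring. Hence $r=2$, and (i) holds with $k=6$.

Otherwise $V_0$ has at least two constituents, as $v_0\neq0$. They are pairwise non-isomorphic, because $e_0$ is an eigenvector of $t$ and $t$ has simple eigenvalues on each of them.

If $W_2$ occurs, then $V=E\op(E'\ot W_2)$, and the angles differ by $\frac\pi2$ modulo $\pi$. The element $-1\in\Z_3^\times$ is a non-diagonal reflection on the eigenspaces of $\pm t_0$. So $\sqrt3\,v$ consists of $|\cos(\varphi\pm\frac\pi6)|$, $|\sin(\varphi\pm\frac\pi6)|$, $|\cos\varphi|$ and $|\sin\varphi|$. This is (i) with $k=22$.

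If $W_2$ does not occur, then $t^{(3)}$ is scalar. By Proposition \ref{basic}(f), the coefficients of $s$ are integral away from $2$. So are those of the isotypic projections, since $G$ acts through a $2$-group up to scalars. Some constituent $W$ of $V_0$ has type $E$ and multiplicity one in $V$. Applying Proposition \ref{basic}(a) to the formula of Lemma \ref{two}(c), and using $5\varphi\equiv\varphi+\frac\pi2\pmod{2\pi}$, we see that every Galois conjugate of $W$ is isomorphic to $W$. So $W$ is rational.

Let $\eta$ be a primitive integer vector spanning the $t_0$-eigenline of $W$. Then $|\eta|^2$ is a power of $2$ and a sum of at most three squares. As $\eta$ meets $e_0$ and $\eta\neq\pm e_0$, we may take $\eta=e_0\pm e_x$. This applies to every such constituent, so $V_0$ has exactly one further constituent, and it contains $e_0\mp e_x$.

The coordinates of $v$ along $e_0,e_x,he_0,he_x$ therefore have absolute values $\frac12|\cos\varphi\pm c|$ and $\frac12|\sin\varphi\pm c'|$. Here $(c,c')$ is $(0,0)$ or $(\cos\varphi',\sin\varphi')$ with $\varphi'\equiv\varphi\pmod{\frac\pi2}$. In each case one of the four numbers vanishes or $v_0$ occurs twice, a contradiction.
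\end{proof}

\begin{lemma}\label{small}
If $A^8=1$, then (i), (vii) or (viii) holds.
\end{lemma}
\begin{proof}
By Lemma \ref{two}, $\Lambda$ consists of central involutions. Its eigenspaces are subrepresentations, labelled as in Proposition \ref{basic}(e) by $m\in\{\pm1,\pm2,\pm3,\pm6\}$. Each has a basis of integer eigenvectors of $t$, one for each orbit on which its character occurs.

The characters occurring on $O_0$ have $m>0$. If there were four of them, Proposition \ref{basic}(e) would give $r\geq7$. So $O_0=\{0,1\}$, and Lemma \ref{quad} applies. There is no orbit of size four. Indeed, the characters on such an orbit that do not occur on $O_0$ have multiplicity one. So the four labels would be $\pm1,\pm m$, with both $\pm m$ occurring on $O_0$.

Let $V_\alpha,V_\beta$ be the eigenspaces containing $e_0+e_1$ and $e_0-e_1$, with labels $m_\alpha\neq m_\beta$. If $\alpha<1$, both have dimension at least $2$, and they are not both of dimension $3$. If $\alpha=1$, Lemma \ref{quad} gives $\sum_{x\neq0,1}n/n_x=2$. Then $2\le\dim V_\beta\leq3$ and $m_\beta\neq1$. So in all cases we can write $\{\alpha,\beta\}=\{\gamma,\delta\}$ with $\dim V_\gamma=2$ and $\gamma<1$.

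Let $O$ be the second orbit contributing to $V_\gamma$. We call the classes outside $O_0\cup O$ the \emph{remaining} classes; for them $v_x\in\delta\Q$. Apart from hollow ones, the possible constituents of $V_\gamma$ and $V_\delta$ are characters and $\St$ for $m=1$, $H_2$ for $m=2$, $W_2$ for $m=3$, and $H_2\ot W_2$ for $m=6$. By Proposition \ref{basic}(f), $n$ has no prime factor other than $2$ and $3$. On $O$ the $\gamma$-part of $v_x$ is
\begin{equation}\label{Opart}
\pm\sqrt{(1-\gamma^2)/2|O|}\in\gamma\Q .
\end{equation}

\emph{Case 1: $m_\gamma=1$.} If $O=\{x\}$, then $l=1/v_x$ is an integer and $l^2-2=(l\gamma)^2$, which is impossible. If $|O|=2$, then $1-\gamma^2$ is a rational square. So the denominator of $\gamma$ has a prime factor congruent to $1$ modulo $4$. This prime divides $n$, a contradiction.

\emph{Case 2: $V_\gamma$ has type $W_2$.} Here $\gamma^2=\frac13$. By \eqref{Opart}, $O=\{2\}$ and $v_2=\gamma$.

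If $m_\delta=6$, then $V_\delta=H_2\ot W_2$, so $\delta^2=\frac16$ and some remaining class has $v_x^2=\frac1{12}$. This contradicts $v_x\in\delta\Q$.

If $m_\delta=2$ and $\dim V_\delta=2$, then $V_\delta$ has type $H_2$, and \eqref{Opart} for $\delta$ gives (vii). If $m_\delta=2$ and $\dim V_\delta=4$, there are three remaining classes, with $n_x=2l_x^2$ and $\delta^2=1-\sum l_x^{-2}\leq\frac12$. So the $l_x$ are $2,2,l$. Then $1-2/l^2=2\delta^2$ is a rational square, which is impossible.

Let $m_\delta=1$. If there are no remaining classes, then $\delta=1$, and (i) holds with $k=10$. Otherwise the numbers $l_x=1/v_x$ for the remaining classes are at most three integers $\geq2$. Let $L$ be their least common multiple, and put
$$z_x=L/l_x,\qquad j=L\delta,\qquad e=j^2-\sum z_x^2 .$$
Lemma \ref{quad} gives
$$L^2=j^2+2\sum z_x^2=3j^2-2e,\qquad n=6L^2/|e| .$$
Since $L^2\mid n$, we have $e\mid6$, and $L$ has no prime factor above $3$. Reducing modulo $8$ or $16$ gives $e\in\{1,-3\}$ for odd $L$, and $e\in\{-2,6\}$ for even $L$. Note that $\sum l_x^{-2}=\frac13(1-e/L^2)$.
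\begin{itemize}
\item If $e=1$, then $L$ is prime to $6$, so $L=1$, which is impossible.
\item If $e=-3$, then all $l_x\geq3$ but $\sum l_x^{-2}>\frac13$, which is impossible.
\item If $e=-2$, then $L$ is a power of $2$ and $(L/2)^2=3(j/2)^2+1$. Modulo $8$ this forces $L\leq4$. So $L=4$, $j=2$ and $z=(2,1,1)$. This is (viii).
\item If $e=6$, then $6\mid L$. For $l_x\in\{2,3,4,6,8,9,\dots\}$, the largest value of $\sum l_x^{-2}$ below $\frac13$ is $\frac14+\frac1{16}+\frac1{64}=\frac13-\frac1{192}$. So $L\leq18$, and $j^2=L^2/3+4$ leaves only $L=6$. There are then two remaining classes $x,x'$, with $v_x=\frac16$, $v_{x'}=\frac12$ and $d_x=2+\sqrt3$. Row $x'$ gives $|s_{xx'}|^2\leq\frac12$, and $s_{x2}=0$. So row $x$ has squared length at most $(2+d_x^2)/36+\frac12<1$, a contradiction.
\end{itemize}

\emph{Case 3: $V_\gamma$ has type $H_2$, and $V_\delta$ does not have type $W_2$.} Here $\gamma^2=\frac12$, $O=\{2,3\}$ by \eqref{Opart}, and $t=-t_0$ on $O$. Write $v_2,v_3=\frac12|\gamma\pm\delta'|$ with $0\le\delta'\in\delta\Q$. Since $v_0=\frac12|\gamma-\delta|$ occurs only once, $\delta'\neq\delta$.

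If $m_\delta=6$, then $V_\delta=H_2\ot W_2$, which gives $\delta'=\delta$. If $m_\delta=3$, then $V_\delta$ is a sum of two representations $W_2$ on which $A$ takes opposite values. One of them is orthogonal to $e_0$ and contains the basis vector of a remaining class $x$. Then $v_x=0$.

So $m_\delta=1$. If $\St$ occurs in $V_\delta$, two of its eigenvectors are the basis vectors of the remaining classes. So it meets $e_0$, and its third eigenvector is $e_0\pm e_1$. Then $\delta=\frac13$ and $n=\frac{72}7$, which is absurd.

Hence $t^{(3)}$ is scalar on $V_0$, and so on $V$. By Proposition \ref{basic}(f), $n$ is a power of $2$. Now $\delta^2=\frac12\pm\frac4n$ and $\delta'^2=\frac12\pm\frac4{n_2}$. A solution $j/2^k$ with $j$ odd and $k\geq1$ satisfies $j^2-2^{2k-1}=\pm1$. So $\delta,\delta'\in\{0,\frac12,\frac34,1\}$. The number $\frac12(1-\delta^2-\delta'^2)$ is the sum of at most two rational squares $v_x^2$, so it is not $\frac38$, $\frac7{32}$ or $\frac3{32}$. This leaves $\delta=1$ and $\delta'=0$.

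The dimensions are then $1,u^2,u,u$ with $u=1+\sqrt2$. Take $x,y\in O$ with $y\neq x^*$. By dimension $[x][y]=[1]$, so $y^*$ does not occur in $[x][x^*]$. Therefore $[x][x^*]=1+2[x]$, and $\{0,x\}$ spans a proper subring, a contradiction.
\end{proof}

This proves Proposition \ref{list}.

\subsection{Identification of the Categories}

We keep the assumption that $\B$ is simple, and refer to the cases of Proposition \ref{list}.

\begin{lemma}\label{so3}
In cases (i), (ii) and (iii), $\B$ is split or is as in Theorem \ref{main}(a).
\end{lemma}
\begin{proof}
For $k=3$ in (i) there is a Fibonacci subcategory, so $\B$ is split. In the other cases we claim that there are classes $x,y$ with $[x]^2=1+[x]+[y]$ and $d_x=1+2\cos\frac{2\pi}{k+2}$. Here we put $k=12$ in (ii) and $k=16$ in (iii). In those two cases the claim follows by counting dimensions, with $x=z$ in (iii).

In case (i) the coordinates of $v$ are distinct, so Galois conjugation determines the rows of $s$ indexed by $O_0$. At most one class lies outside $O_0$, except for $k=22$, where there are two and the ratio of their dimensions is irrational. So orthogonality determines the rest of $s$. The naive fusion rules are thus those of $PSU(2)_k$, which proves the claim.

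Choose $X$ in the class $x$ so that $X^{\ot2}\cong\one\op X\op Y$. The braiding acts on the line $\Hom(\one,X^{\ot3})$ by a scalar $\lambda$ with $\lambda^2=\theta_X^{-1}$. So the rotation, which acts by $\lambda^2\theta_X$, is trivial. The trivalent category generated by this vertex is unitary and contains all endomorphisms of $X^{\ot2}$. By \cite[Theorem A and Corollary 8.8]{MPS2} it is $SO(3)_q$ with a standard braiding. This gives a braided functor from $PSU(2)_k$ or its reverse to $\B$.

For odd $k$ the source is modular. For $4\mid k$ its boson is sent to $\one$, so the functor factors through the modularization. A braided functor from a modular category is fully faithful \cite[Corollary 3.26]{DMNO}, so $\B$ is split in both cases. For $k\equiv2\pmod4$ the fermion is sent to $f$. The functor is then dominant because $\B$ is simple, and it is an equivalence because the dimensions agree.
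\end{proof}

\begin{lemma}\label{so5}
In case (iv), if $\B$ is not split, then $\B\cong PSO(5)_5$.
\end{lemma}
\begin{proof}
Let $x$ be the class of dimension $1+1/\sin\frac\pi8$, and choose $X=X_x$ with $\theta_X=i$. Let $z,z'$ be the last two classes. Their rows agree on $O_0=\Pi\setminus\{z,z'\}$, so $e_z-e_{z'}$ is an eigenvector of $s$. Since $|s_{xz}|=|s_{xz'}|$, the Verlinde formula gives $\hN_{xx}^z=\hN_{xx}^{z'}$. Counting dimensions, we get $[x]^2=1+[z]+[z']$. Also $|\xi|^2=\frac18=v_0\sum_yv_y$, so all indicators are $1$ by Lemma \ref{FS}.

By \cite[Section 3]{MPS1}, the braiding of $X$ therefore satisfies the Kauffman or the Dubrovnik skein relation. Its twist parameter is $a=i$. Its other parameter $c$ is the sum of the eigenvalues of the braiding on the two nontrivial summands, and $c\ne0$ because $\theta_z^2\neq\theta_{z'}^2$. The Kauffman relation would give $d_x=(a+a^{-1})/c-1=-1$. So the Dubrovnik relation holds, with $d_x=(a-a^{-1})/c+1$. Thus $c=q-q^{-1}$ and $a=q^4$, where $q=e^{\pi i/8}$.

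Let $\mcK$ be the semisimplified skein category with these parameters. It is a ribbon fusion category \cite[Theorem 6.4]{Wenzl}. Unitarity gives a braided functor $\mcK\to\B$, which is dominant because $\B$ is simple and non-split. By \cite[Corollary 3.24]{DMNO}, $\B$ is the category of modules over the algebra in the M\"uger center $\mcK'$ that is defined by the restricted functor $\mcK'\to\sVec$. A super fiber functor is unique up to isomorphism, so $\mcK$ determines $\B$. The same argument applies to $PSO(5)_5$ and its vector object.
\end{proof}

In cases (v)--(viii) we number the classes in the order listed and put $d=d_1$. Lemmas \ref{large} and \ref{small} show that $\theta_1^2=1$ and $\theta_2^2=\omega^{\pm1}$. We choose $\theta_x$ of odd order whenever possible. With $M_{xy}^z=N_{xy}^z-N_{xy}^{fz}$, the balancing equation reads
\begin{equation}\label{bal}
\theta_x\theta_y\hS_{x^*y}=\sum_{z\in\Pi}M_{xy}^z\theta_zd_z .
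\end{equation}
In cases (v) and (vi), $V$ is the sum of a representation $W_2$ and a representation $W^+$. Here $d_2=d+1$, and the last classes have dimension $d-1$. The twists determine which Weil representation occurs, and the positivity of $v$ fixes all signs. So the twists determine $s$. There are four choices of twists, given by $\theta_2$ and the Weil representation.

\begin{lemma}\label{g2}
In case (v), $\B$ is split.
\end{lemma}
\begin{proof}
The four choices give $\xi=\frac i2(\pm\frac1{\sqrt3}\pm\frac1{\sqrt7})$. If the signs differ, then $|\xi|=v_0$, and Lemma \ref{FS} gives $\nu_1d+\nu_2(d+1)+l(d-1)=0$ for an integer $l$. As $d$ is irrational, $\nu_1=-2\nu_2$, which is impossible. So two complex conjugate data remain. The category $\sVec\boxtimes(G_2)_3$ has these dimensions. After reversing the braiding if necessary, $\B$ therefore has the same $\hS$ and $\theta$ as $(G_2)_3$.

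Comparing \eqref{bal} with the balancing equation of $(G_2)_3$ gives $\sum_{z\neq0}N_{xy}^{fz}\theta_zd_z=0$. Consider any nontrivial rational relation among the five numbers $\theta_zd_z$, $z\ne0$. The last three coefficients are equal, because $\zeta_7$ has degree $3$ over $\Q(\omega,\sqrt{-7})$. Taking imaginary and real parts then shows that all five are equal. Now $N_{xy}^{fz}$ is symmetric in $x,y,z$, so it takes one value for all $x,y,z\neq0$. The square of the $7$-dimensional representation of $G_2$ has only four summands, so this value is $0$. Hence the $X_x$ span a fusion subcategory, and $\B$ is split.
\end{proof}

\begin{lemma}\label{exist}
For $\Gamma=\Z/2\times\Z/6$, the category $\B(\mcN)$ is super-modular of rank $12$, with $v$ as in (viii).
\end{lemma}
\begin{proof}
Put $d=7+4\sqrt3$. By \cite{Izumi} (see also \cite[Section 2]{RSZ}), the center of $\mcN$ has the following simple objects:
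\begin{itemize}
\item invertible objects $a_g$, $g\in\Gamma$, with twist $\langle g,g\rangle$;
\item objects $b_g$ of dimension $d$;
\item objects $c_{g,g'}=c_{g',g}$, $g\neq g'$, of dimension $d+1$;
\item further objects of dimension $d-1$.
\end{itemize}
Monodromy with the $a_g$ grades the center by $\Gamma$, with $a_g,b_g$ in degree $2g$ and $c_{g,g'}$ in degree $g+g'$. Each component has dimension $192d$. So the four types contribute $4,4,4,6$ objects to a degree in $2\Gamma$, and $0,0,6,8$ to any other degree.

The bicharacter $\langle\,,\rangle$ in \cite[Table 2]{EG} is diagonal. So the M\"uger center of the trivial component consists of $\one$, two fermions and a boson $b$. Hence $\B(\mcN)$ is super-modular.

The number of simple objects of the center fixed by $b$ is the trace of its fusion matrix, which is $(3\cdot18+3\cdot14)-6\cdot14=12$. The three components of degree in $2\Gamma$ are translates of one another, so at most four of these objects have degree $0$. No $a_g$, $b_g$ or $c_{g,-g}$ is fixed. Among the six other objects of degree $0$, those not fixed by $b$ form orbits of size four under the M\"uger center. So exactly two are fixed. After de-equivariantization the classes have dimensions $1,d,d+1,d-1,\frac{d-1}2,\frac{d-1}2$.
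\end{proof}

\begin{lemma}\label{near}
In cases (vi), (vii) and (viii), $\B$ is as in Theorem \ref{main}(e).
\end{lemma}
\begin{proof}
By \cite{RSZ} and Lemma \ref{exist}, the three kinds of $\B(\mcN)$ have these three vectors. Their dimensions show that they are prime, so they are simple by Proposition \ref{reduce}. It therefore suffices to show that in each case the modular data are unique up to Galois conjugation and determine the fusion rules.

In case (vi), the four choices above are conjugate under automorphisms fixing $\sqrt{15}$.

In case (viii), the class $3$ is fixed by $\Lambda$. So the numbers $s_{y3}/v_3$ form an integer vector $(1,-1,0,\lambda_3,\lambda_4,\lambda_5)$ of squared length $4$ orthogonal to $v$. This forces $(\lambda_3,\lambda_4,\lambda_5)=(0,1,1)$.

Now let $x,x'$ be the last two classes in case (vii) or (viii). Their rows agree in all other columns, so $e_x-e_{x'}$ is an eigenvector of $s$, with an eigenvalue $c$ satisfying $c^4=1$. By orthogonality, $s_{xx}=-v_x+c/2$ and $s_{xx'}=-v_x-c/2$. For $c=\pm1$ the Verlinde formula gives $\hN_{xx}^x=-1$ in both cases. So $c=\pm i$ and $x'=x^*$, and the Verlinde formula gives
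$$[x][x^*]=1+2[1]+[2]\quad\text{in (vii)},\qquad [x][x^*]=1+[2]+2[3]\quad\text{in (viii)}.$$

After complex conjugation we may assume $\theta_2^2=\omega$. In case (vii), the constituent $H_2$ gives $\theta_x^2=-1$.

In case (viii), $V_\delta$ has the basis $e_0-e_1$, $e_3$, $e_4+e_5$, with diagonal entries $\frac12,0,\frac12$. So it is a sum of three characters, or of a character and a hollow representation with $h=1$. In either case $\theta_4^2=1$, and $u=\theta_3^2$ satisfies $u^4=1$. Since $\Delta=48d$, Lemma \ref{FS} gives
$$d\,\bigl(3|1+u|^2+4+4\sqrt3\,\mathrm{Im}\,u\bigr)=\sum_y\nu_yd_y\leq1+3d .$$
The left side is at least $4d$ unless $u=-i$. So $u=-i$.

In both cases, the real part of \eqref{bal} for the pair $x,x^*$ determines $M_{xx^*}^2$. It equals $-1$ in (vii) and $1$ in (viii). The imaginary part then determines the sign of $c$. So the modular data are unique up to complex conjugation.

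It remains to find the $M_{xy}^z$. Take the numbers $\theta_zd_z$ for $z\neq0$, with one $z$ from each dual pair. For suitable representatives they are
\begin{align*}
\text{(vi)}&\quad d,\ \omega^{\pm1}(d+1),\ \zeta(d-1),\ \zeta^{-1}(d-1),&&d=4+\sqrt{15},\\
\text{(vii)}&\quad d,\ \omega^2(d-1),\ i(d+1)/2,&&d=5+2\sqrt6,\\
\text{(viii)}&\quad d,\ \omega^2(d+1),\ \zeta_8^{-1}(d-1),\ (d-1)/2,&&d=7+4\sqrt3,
\end{align*}
where $\zeta$ has order $5$. Each list is linearly independent over $\Q$. As $M_{xy}^0=\delta_{x^*y}$, equation \eqref{bal} determines $M_{xy}^z$ for self-dual $z$, and $M_{xy}^z+M_{xy}^{z^*}$ otherwise. By Frobenius reciprocity, every coefficient with a self-dual index is determined. For a class $x$ that is not self-dual we have $\hN_{xx}^x=0$, so $M_{xx}^x=0$ and $M_{xx}^{x^*}$ is determined too. Together, $M$ and $\hN$ give the fusion rules.
\end{proof}

\section{Spin Modular Categories of Rank$\leq20$}

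A \textbf{spin} modular category is a modular category $\mcC$ with a chosen fermion $f$. The centralizer $\mcC_0$ of $f$ is super-modular when $\mcC$ is unitary, and $\mcC$ is one of its sixteen minimal modular extensions \cite{16fold,LKW2}.

\begin{theorem}
Let $\mcC$ be a unitary spin modular category of rank at most $20$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\mcC\cong\mcM\boxtimes SO(N)_1$, with $\mcM$ modular of rank at most $6$.
\item[(b)] $\mcC$ is a minimal modular extension of the product of a super-modular category of rank $4$ and one of rank $4$ or $6$.
\item[(c)] $\mcC$ is a minimal modular extension of a category in Theorem \ref{main}(a)--(e).
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Lemma 4.2]{BGNPRW}, the rank of $\mcC_0$ is even and at most two thirds of the rank of $\mcC$. So it is at most $12$, and Theorem \ref{main} applies. If $\mcC_0=\sVec\boxtimes\mcM$, then the centralizer of $\mcM$ in $\mcC$ is a minimal modular extension of $\sVec$, which gives (a).
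\end{proof}

For non-split categories of rank at most $12$, the only step missing from a classification up to equivalence is the following, which we have not proved.

\begin{conjecture}
Every super-modular category as in Theorem \ref{main}(e) is braided equivalent to a Galois conjugate of some $\B(\mcN)$.
\end{conjecture}

\end{document}
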